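\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,slashed}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\sn}{\slashed\nabla}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Price's law with optimal weights and regularity]{Price's law on a Schwarzschild black hole with optimal weights and angular regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

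\begin{abstract}
We prove $t^{-3}$ decay for scalar waves on a Schwarzschild black hole with the weights $\la x\ra^{\pm3}$. In $L^2$ it holds for all data of finite weighted energy. In $L^\infty$ it holds if the gradient of the data has two angular derivatives in weighted $L^1$. Neither the weights nor these numbers of derivatives can be lowered. The same regularity gives the rate $t^{-2L-3}$ for angular momenta $\ell\ge L$, hence $t^{-5}$ and $t^{-7}$ for electromagnetic and gravitational perturbations, as well as decay up to null infinity and the horizon. These results follow from one pointwise bound on the fundamental solution of the Regge--Wheeler equation, which holds in all of spacetime with a constant independent of~$\ell$.
\end{abstract}

\maketitle

\section{Introduction}

Linear waves outside a black hole are the basic model for its stability; see \cite{DR} for background. Price \cite{Pri} predicted that a wave of angular momentum $\ell$ decays locally like $t^{-2\ell-3}$. Without symmetry assumptions, the rate $t^{-3}$ was proved by Tataru \cite{Tat} and by Donninger, Schlag and Soffer \cite{DSS2}. Nonstationary backgrounds, leading order terms and higher modes were then treated in \cite{MTT}, \cite{AAG1}, \cite{Hin}, \cite{AAG2}, \cite{MZ}. The rates are thus settled, and our aim is to determine what they require of the data.

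We normalize the mass by $2M=1$, so that the metric is
\[
g=-F\,dt^2+F^{-1}dr^2+r^2g_{S^2},\qquad F=1-\tfrac1r,\quad r>1 .
\]
In the tortoise coordinate $x=r+\log(r-1)$, the equation $\Box_g(\psi/r)=0$ is the case $\sigma=1$ of
\begin{equation}\label{eq:wave}
-\del_t^2\psi+\del_x^2\psi-\frac{\sigma F}{r^3}\psi+\frac{F}{r^2}\Delta_{S^2}\psi=0 .
\end{equation}
Let $L^p=L^p(\R_x\times S^2)$, let $\sn$ be the gradient on $S^2$, and let $\sn^{\le2}$ denote all angular derivatives of order at most two. For data $(\psi,\del_t\psi)|_{t=0}=(\psi_0,\psi_1)$ put
\[
\del\psi[0]:=(\psi_1,\ \del_x\psi_0,\ \sn\psi_0,\ \psi_0).
\]

\begin{thm}\label{thm:main}
Let $\sigma=1$. Solutions of \eqref{eq:wave} satisfy
\begin{align*}
\|\la x\ra^{-3}\psi(t)\|_{L^2}&\les\la t\ra^{-3}\,\|\la x\ra^{3}\,\del\psi[0]\|_{L^2},\\
\|\la x\ra^{-3}\psi(t)\|_{L^\infty}&\les\la t\ra^{-3}\,\|\la x\ra^{3}\,\sn^{\le2}\del\psi[0]\|_{L^1}.
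\end{align*}
\end{thm}

The closest earlier result is \cite[Theorem 1.1]{DSS2}. Its $L^2$ bound has weights of order $\frac92+$ and requires $(\sn^5\del_x\psi_0,\sn^5\psi_0,\sn^4\psi_1)$. Its $L^\infty$ bound has weights of order~$4$ and requires $(\sn^{10}\del_x\psi_0,\sn^{10}\psi_0,\sn^9\psi_1)$, or $9+$ and $8+$ derivatives in a refined form. Contrary to a remark there, the weight of order $4$ is therefore not optimal. The other works above give more in other respects, such as general backgrounds or exact asymptotics, but they use smooth data or higher order energies. In \cite{Tat} and \cite{Hin} the number of derivatives is large and unspecified, and in \cite{AAG2} it grows linearly with the lowest angular momentum. An arbitrarily small or logarithmic loss was known for time-integrated local energy estimates \cite{BS}, \cite{MMTT}.

Theorem~\ref{thm:main} is a special case of the next result. The values $\sigma=0$ and $\sigma=-3$ describe electromagnetic and gravitational perturbations, for which the nonradiating modes have to be removed. Accordingly, let $\ell_\sigma=0,1,2$ for $\sigma=1,0,-3$.

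\begin{thm}\label{thm:main2}
Let $\sigma\in\{1,0,-3\}$ and $L\ge\ell_\sigma$. Suppose that the data are orthogonal to the spherical harmonics of degree less than $L$. Then for $t\ge0$,
\begin{align}
\|\la x\ra^{-\alpha}\psi(t)\|_{L^2}&\les\la t\ra^{-\alpha}\|\la x\ra^{\alpha}\del\psi[0]\|_{L^2},&&1\le\alpha\le2L+3,\label{eq:L2}\\
\|\la x\ra^{-\alpha}\psi(t)\|_{L^\infty}&\les\la t\ra^{-\alpha}\|\la x\ra^{\alpha}\sn^{\le2}\del\psi[0]\|_{L^1},&&0\le\alpha\le2L+3.\label{eq:Linf}
\end{align}
Moreover, with $u=t-|x|$,
\begin{equation}\label{eq:huy}
\sup_{S^2}|\psi(t,x,\cdot)|\les\frac1{\la u\ra^{L+2}}\Big(\frac{r}{r+\la u\ra}\Big)^{L+1}\|\la x\ra^{2L+3}\sn^{\le2}\del\psi[0]\|_{L^1}.
\end{equation}
The constants depend only on $L$.
\end{thm}

For $L\ge1$, \cite[Theorem 1.2]{DSS2} gives $t^{-2L-2}$, with a number of derivatives that grows with $L$. For $L=0$, \eqref{eq:huy} is the Huygens type bound of \cite{Tat} on Schwarzschild, now with two angular derivatives.

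Both theorems come from a bound on the kernel $S_\ell(t,x,x')$ of $\sin(t\sqrt{H_\ell})/\sqrt{H_\ell}$, where
\[
H_\ell=-\del_x^2+V,\qquad V=F\Big(\frac{\ell(\ell+1)}{r^2}+\frac{\sigma}{r^3}\Big)\ge0
\]
is the Regge--Wheeler operator. Recall that $S_\ell=0$ for $0\le t<|x-x'|$.

\begin{thm}\label{thm:kernel}
Let $L\ge\ell_\sigma$. For all $\ell\ge L$, $t\ge0$ and $x,x'\in\R$,
\begin{equation}\label{eq:kernel}
|S_\ell(t,x,x')|\le\frac{C_L}{\tau}\Big(\frac{r}{r+\tau}\Big)^{L+1}\Big(\frac{r'}{r'+\tau}\Big)^{L+1},\qquad \tau:=1+(t-|x|-|x'|)_+ ,
\end{equation}
where $r'=r(x')$ and $C_L$ does not depend on $\ell$.
\end{thm}

In the weighted bounds of \cite{DSS1} for fixed $\ell$, by contrast, the constants grow super-exponentially in $\ell$. A proof of the sharp rate for fixed $\ell$ is discussed in \cite{Sch}.

\subsection{Optimality}
For $\sigma=1$ and generic data the rate $t^{-2L-3}$ is attained \cite{Hin}, \cite{AAG2}. The remaining exponents are sharp already for $\psi_0=0$.

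\begin{prop}\label{prop:sharp}
\textup{(i)} In \eqref{eq:L2} and \eqref{eq:Linf}, neither of the two weights can be replaced by one of lower order. Also, \eqref{eq:L2} fails for $\alpha<1$.

\textup{(ii)} Suppose that \eqref{eq:Linf} holds at a single time $t>0$ with $W^{2,1}(S^2)$ replaced by a norm $Y$. Then $\|g\|_\infty\les\|g\|_Y$ for all finite sums $g$ of harmonics of degree $\ge L$. In particular, $W^{s,1}(S^2)$ with $s<2$ does not suffice.

\textup{(iii)} The bound \eqref{eq:L2} fails if $\psi_1$ is replaced on the right by $(1-\Delta_{S^2})^{-\eps}\psi_1$, $\eps>0$.
\end{prop}

As in the energy norm, $\psi_0$ carries one more angular derivative than $\psi_1$. In \eqref{eq:L2} this extra derivative can be reduced to any positive power (Remark~\ref{rem:eps}). We do not decide whether it can be dropped altogether in \eqref{eq:L2} or \eqref{eq:Linf}. The proof uses spherical symmetry and does not cover Kerr.

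\subsection{Strategy of proof}
In \cite{DSS2} the energies near the top of the barrier are treated in $L^2$ by a Mourre estimate, and this determines the number of angular derivatives. We estimate the resolvent kernel pointwise instead. Its WKB amplitude is integrable in the frequency, even at the top and with room to spare, so trapping costs nothing in \eqref{eq:kernel}. Since upper bounds suffice, we need no Airy or Weber normal forms as in \cite{CSST}, \cite{CPS}. A transfer estimate which holds through turning points, together with conservation of flux, takes their place.

For $t\ge|x|+|x'|$ we move the frequency integral into the lower half-plane, following Leaver \cite{Lea}, and the tail comes from the cut on the imaginary axis. To reach complex frequencies we rotate the radial variable. This is a form of complex scaling, see \cite{SZ}; Stucker \cite{Stu} has used complex scaling to bound the cutoff resolvent at low energies uniformly in $\ell$. For earlier times we separate the direct and the reflected wave, as is done in the physics literature, for instance in \cite{Su}.

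\subsection{Angular momentum decomposition}\label{sec:decomp}
Fix $\ell\ge\ell_\sigma$ and let $\nu=\ell+\frac12$. For $\Im\omega>0$ the kernel of $(H_\ell-\omega^2)^{-1}$ is
\[
G(\omega;x,x')=\frac{f_-(x)f_+(x')}{W(f_+,f_-)},\qquad x\le x',
\]
where $W(f,g)=fg'-f'g$, and the Jost solutions satisfy $f_\pm\sim e^{\pm i\omega x}$ as $x\to\pm\infty$. Since $G$ is the Fourier--Laplace transform of $S_\ell$ and $G(-\bar\omega)=\overline{G(\omega)}$,
\begin{equation}\label{eq:inv}
S_\ell(t,x,x')=\frac1\pi\Re\int_0^\infty e^{-i\omega t}G(\omega;x,x')\,d\omega,\qquad t>|x-x'| .
\end{equation}
The integral is improper at infinity. Proposition~\ref{prop:G} justifies the passage to the real axis.

Put $y=r-1=e^\theta$, so that $dx=r\,d\theta$. The substitution $f=r^{1/2}v$ preserves Wronskians and turns $H_\ell f=\omega^2f$ into
\begin{equation}\label{eq:ode}
v''=Pv,\qquad P=r^2(U-\omega^2),\qquad U=\nu^2\,\frac{y(y+\gamma)}{r^4},
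\end{equation}
where $\gamma=1+(\sigma-\frac34)\nu^{-2}\in[\frac25,2]$. We write $\xi$ for real values of $\theta$. On the real axis
\begin{equation}\label{eq:concave}
U\simeq\frac{\nu^2y}{r^3},\qquad(\log U)''=\frac{\gamma y}{(y+\gamma)^2}-\frac{4y}{r^2}\simeq-\frac{y}{r^2}.
\end{equation}
Thus $\log U$ is concave, with limiting slopes $1$ and $-2$, and $U$ has a unique maximum $a_\ell^2\simeq\nu^2$ at a point $\xi_0=O(1)$.

Frequencies are written as $\omega=\lambda-i\eta=ae^{-i\beta}$, with $a>0$ and $|\beta|\le\frac\pi2$. Note that $a|\beta|\simeq|\eta|$. We set
\[
\xi_+=\log\max\Big(1,\frac\nu a\Big),\qquad \xi_-=-2\log\max\Big(1,\frac{\nu}{\max(a,1)}\Big).
\]
For $1\le a\le a_\ell$ these are the two turning points, up to $O(1)$. We shall work in the region
\[
\cD=\Big\{\omega\ne0:\ \lambda\ge0,\ |\eta|\le\frac{\delta}{\Lambda(\lambda)}\Big\},\qquad\Lambda(\lambda)=\log\Big(3+\frac{\nu}{1+|\lambda-a_\ell|}\Big).
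\]

\subsection{Notations}
We write $A\les B$ for $A\le CB$, and $A\simeq B$ for $A\les B\les A$. No constant depends on $\ell$, $\omega$, $t$, $x$ or $x'$. We fix a large $K$, a small $a_0$, a large $D$ and a small $\delta$, in this order, and implicit constants may depend on parameters already fixed. Except in $x',r',\xi'$, a prime denotes a derivative in $\theta$. For a solution $v$ we define real numbers $\cA$ and $\cF$ (the flux) by
\[
\cA(v)+i\cF(v)=\bar vv' .
\]

\section{The Jost solutions and WKB}

Let $Q(\theta)=q(e^\theta)(1+e^\theta)^{-2}$, where $q$ is a polynomial of degree at most four. An example is $P$. Let $\kappa_Q(\theta)$ be the smallest $\kappa\ge1$ such that $|Q|\le\kappa^2$ on the disc of radius $1/\kappa$ about $\theta$. This is a version of the auxiliary function of Shen \cite{She}. We measure Cauchy data by
\[
N_Q(v)^2=\kappa_Q|v|^2+\kappa_Q^{-1}|v'|^2 .
\]
Then $|W(v_1,v_2)|\le N_Q(v_1)N_Q(v_2)$ and $2|\bar vv'|\le N_Q(v)^2$. The following lemma is proved in Section~\ref{sec:transfer}.

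\begin{lemma}\label{lem:transfer}
In the strip $|\Im\theta|\le\frac\pi2$ the following hold uniformly in $Q$.

\textup{(i)} $|Q^{(j)}|\les\kappa_Q^{j+2}$. On a segment through $\theta$ of length $\simeq1/\kappa_Q(\theta)$ one has $\kappa_Q\simeq\kappa_Q(\theta)$, and the maximum of $|Q|$ is comparable to its maximum on the disc of radius $1/\kappa_Q(\theta)$ about $\theta$.

\textup{(ii)} Let $\mathcal C$ be a curve of length $O(1)$ from $\theta_1$ to $\theta_2$, whose length in any disc is $\les$ the radius. If $v''=Qv$, then
\[
N_Q(v)(\theta_2)\les N_Q(v)(\theta_1)\exp\int_{\mathcal C}\big|\Re(\sqrt Q\,d\theta)\big| .
\]
\end{lemma}

We also use the Liouville--Green approximation \cite[Chapter 6]{Olv} in the following form. Let $k^2=-P\neq0$ and $\cV=|k^{-1/2}(k^{-1/2})''|$ on a path tending to infinity, and suppose that at all its points
\begin{equation}\label{eq:LG}
\mathcal E(\theta):=\int_\theta^\infty\cV(s)\big(1+|e^{2i\int_\theta^sk}|\big)\,|ds|\le\tfrac12 .
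\end{equation}
Then the Volterra equation for $g$ in $v=k^{-1/2}e^{i\int k}(1+g)$ is a contraction, and $|g|+|g'/k|\les\sup\mathcal E$. The supremum is over the part of the path beyond the given point. In this section $N=N_P$.

\subsection{The far field}
In the variable $\zeta=\omega y$ one has $\del_\theta=\zeta\del_\zeta$ and
\begin{equation}\label{eq:zeta}
P=\nu^2\frac{\zeta(\zeta+\gamma\omega)}{(\zeta+\omega)^2}-(\zeta+\omega)^2 ,
\end{equation}
which makes sense for every complex $\omega$, including $0$. Let $\zeta_1=e^K\max(\nu,a)=ae^{\xi_++K}$. For $|\zeta|\ge\zeta_1/2$ we have $k=\zeta(1+O(e^{-K}))$ and $\cV\les|\zeta|^{-1}$. Apply \eqref{eq:LG} with $\pm k$ on the half-lines $\zeta\pm i[0,\infty)$, along which $|e^{\pm i\int k}|$ decreases. This gives solutions $w,\tilde w$, analytic in $\omega$, such that for $|\zeta|\ge\zeta_1$ and $|\arg\zeta|\le\frac\pi3$,
\begin{equation}\label{eq:w}
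\begin{gathered}
w=k^{-1/2}e^{i\Theta}(1+O(\zeta^{-1})),\qquad w'=ikw\,(1+O(\zeta^{-1})),\\
\Theta=\zeta+\omega\log\frac\zeta\nu+\Psi_+,\qquad\Psi_+=\int_\zeta^\infty(s+\omega-k)\frac{ds}s .
\end{gathered}
\end{equation}
The same holds for $\tilde w$ with $-i$ in place of $i$. In particular, $\cF(w)\gtrsim N(w)^2$ in this sector.

For real $s$, the function $s+\omega-k$ is real when $\omega$ is real, and its $\omega$-derivative is $O(\nu^2s^{-2})$. Hence $\Im\Psi_+=O(|\eta|)$ on the ray $\zeta\ge\zeta_1$. On this ray, for $|\eta|\le\frac14$,
\begin{equation}\label{eq:ray}
N(w)\simeq(\zeta/\nu)^{\eta},\quad N(\tilde w)\simeq(\zeta/\nu)^{-\eta},\quad N(v)(\zeta)\les(\zeta/\zeta_1)^{|\eta|}N(v)(\zeta_1)
\end{equation}
for every solution $v$. The Jost solution, its analytic continuation to $\cD$, and its incoming counterpart are given by $f_+=r^{1/2}v_+$ and $\tilde f_+=r^{1/2}\tilde v_+$, where
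\begin{equation}\label{eq:vplus}
v_+=\omega^{1/2}e^{i\omega}(\nu/\omega)^{i\omega}w,\qquad\tilde v_+=\omega^{1/2}e^{-i\omega}(\nu/\omega)^{-i\omega}\tilde w .
\end{equation}

\subsection{Near the event horizon}\label{sec:hor}
The Frobenius series at $y=0$ shows that $f_-=r^{1/2}v_-$ is analytic for $\Im\omega>-\frac12$. Put $\tilde f_-(\omega)=f_-(-\omega)$. Let $|\eta|\le\delta$ and $\xi\le\xi_--K$, and write $z=e^{\xi-\xi_-}$. Then $y\le z$ and $z\les U\les\max(a,1)^2z$.

\emph{The case $a\ge1$.} Here $k=\omega(1+O(z))$, $\Im k=-\eta(1+O(z))$ and $\cV\les z/a$. The decay of $z$ beats the exponential in \eqref{eq:LG}. Thus
\begin{equation}\label{eq:fminus}
f_-=(\omega r/k)^{1/2}e^{-i\omega x+i\Psi_-}(1+O(z/a)),\qquad v_-'=-ikv_-(1+O(z/a)),
\end{equation}
where $\Psi_-=\int_{-\infty}^x(\omega-\sqrt{\omega^2-U})\,dx$, and likewise for $\tilde f_-$. Consequently $-\cF(v_-)\gtrsim N(v_-)^2$, and every solution satisfies
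\begin{equation}\label{eq:left1}
N(v)(\xi)\les e^{|\eta|(\xi_--\xi)}N(v)(\xi_--K).
\end{equation}

\emph{The case $a\le1$.} Now $\xi_-$ does not depend on $\omega$, $U\simeq z$, $\kappa_P\simeq1$ and $P+\omega^2=O(z)$. We use the Volterra equations with kernel $\omega^{-1}\sin(\omega s)=O(\min(s,a^{-1})e^{|\eta|s})$. They give $f_-=e^{-i\omega x}(1+O(z))$ and, for every solution,
\begin{equation}\label{eq:left2}
|v(\xi)|\les\min(\xi_--\xi,a^{-1})\,e^{|\eta|(\xi_--\xi)}N(v)(\xi_--K).
\end{equation}
For $v=v_-$ the minimum can be omitted.

The Cauchy data of $\hat v=e^{i\omega\xi_-}v_-$ at $\xi_--K$ are analytic and bounded for $|\omega|\le2$, $|\eta|\le\frac14$, with $\xi_-$ kept fixed. Hence they are Lipschitz in $\omega$ for $a\le1$, $|\eta|\le\delta$. Also $|\hat v|\simeq1$ there. For real $\omega$ one has $\cF(\hat v)=-\omega$, and for $\omega=0$ one has $\hat v'=\int P\hat v\gtrsim1$. Therefore
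\begin{equation}\label{eq:start}
-\cF(v_-)\ge(c\lambda-C\delta)N(v_-)^2,\qquad\cA(v_-)\ge(c-Ca)N(v_-)^2\qquad\text{at }\xi_--K.
\end{equation}

We summarize the asymptotics at real points. Suppose that $\omega\in\cD$, $|\beta|\le\frac\pi3$, $\pm(\xi-\xi_\pm)\ge K$ and $U\le a^2/4$. Then
\begin{equation}\label{eq:zone}
f_\pm=e^{\pm i\omega x+i\Psi_\pm}\big(1+O(\sqrt U/a)\big),\qquad\tilde f_\pm=e^{\mp i\omega x-i\Psi_\pm}\big(1+O(\sqrt U/a)\big),
\end{equation}
where $\Psi_\pm$ is the integral of $\omega-\sqrt{\omega^2-U}$ with respect to $dx$ over the half-line between $x$ and $\pm\infty$.

\section{The potential barrier and the Wronskian}

Let $\omega\in\cD$. We connect the two asymptotic regions by a path on which \eqref{eq:ode} is a small perturbation of the real equation $v''=pv$, where $p=r^2(U-a^2)$. Put
\[
I=[\xi_--K,\xi_++K],\qquad\cB=\{\xi\in I:p(\xi)>0\},\qquad\kappa=\kappa_p .
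\]

\subsection{The real equation}
By \eqref{eq:concave}, $\cB$ is an interval, $|I\setminus\cB|\les1$, and $|U'|+|U''|\gtrsim U$. It follows that on $I$
\begin{equation}\label{eq:plower}
|p|+|p'|+|p''|\gtrsim r^2(U+a^2)\gtrsim1,\qquad\kappa^2\gtrsim|p|+ar .
\end{equation}
We claim that
\begin{equation}\label{eq:time}
\int_{I\setminus\cB}\frac{ar}{\kappa}\,d\xi\les\Lambda(\lambda).
\end{equation}
Let $\mu=\min(1,|\log(a/a_\ell)|)$. For $\xi\in I\setminus\cB$, let $s=O(1)$ be the distance from $\xi$ to $\{U\ge a^2\}\cup\{\xi_0\}$. Then \eqref{eq:concave} gives $|p|\gtrsim a^2r^2(s^2+s\sqrt\mu)$. So the integrand is $\les(s^2+s\sqrt\mu+(ar)^{-1})^{-1/2}$. If $\mu\gtrsim1$, the integral is bounded. Otherwise $ar\simeq\nu$ and $\mu\simeq|a-a_\ell|/\nu$, and the integral is $\les\log(2+(\mu+\nu^{-1})^{-1})\simeq\Lambda(\lambda)$.

\subsection{The path}
We use $\theta=\xi+ib(\xi)$ for $\xi\in I$. If $\xi_+\ge3D$, let $b=0$ for $\xi\le\xi_+-2D$, let $b=\beta$ for $\xi\ge\xi_+-D$, and let $b$ be linear in between. The path then ends at $\zeta=\zeta_1$. If $\xi_+<3D$, let $b=0$. In that case $a\gtrsim_D1$, so $|\beta|\le\frac\pi3$ for small $\delta$. In both cases the path ends in the sector where \eqref{eq:w} holds. Define
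\[
\rho(\xi)=|b'|\kappa+\kappa^{-1}\sup_{|\theta-\xi|\le1}|P(\theta+ib(\xi))-p(\theta)| .
\]
By \eqref{eq:ode} the supremum is $\les|b|\nu^2/r+a^2r(|\beta|+y|\beta-b|)$, with $r,y$ evaluated at $\xi$.

Suppose that $\xi_+\ge3D$ and $0\le\xi\le\xi_+-D$. Then $ar\les e^{-D}\nu$, so $\xi\in\cB$ and $\kappa\simeq\nu$. Moreover, $b\ne0$ only if $r\ge e^D$. Hence $\rho\les\kappa/D$. At all other points of $I$, either $b=0$ and $r\les_D1$, or $b=\beta$ and $\nu\les_Dar$. There $\rho\les_D|\eta|ar/\kappa$. By \eqref{eq:plower} and \eqref{eq:time} we conclude that
\begin{equation}\label{eq:rho}
\rho\le\eps\kappa\ \text{ on }I,\qquad\int_{I\setminus\cB}\rho\,d\xi\le\eps,\qquad\eps:=C/D+C_D\delta .
\end{equation}
In particular $\kappa_P(\xi+ib(\xi))\simeq\kappa(\xi)$. For $\xi\in I$ we now let $N(v)(\xi)$ be the norm, formed with $\kappa(\xi)$, of the Cauchy data of $v$ at $\xi+ib(\xi)$. We write $N_\pm=N(v_\pm)$.

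\subsection{The Wronskian}
\begin{prop}\label{prop:W}
For a suitable choice of $a_0,D,\delta$, and for all $\omega\in\cD$ and $\xi\le\xi'$ in $I$,
\[
N_-(\xi)\les N_-(\xi')\exp\Big(-c\int_{[\xi,\xi']\cap\cB}\kappa\Big),\qquad N_-(\xi)N_+(\xi)\les|W(v_+,v_-)| .
\]
\end{prop}

\begin{proof}
Along the path, $\frac d{d\xi}(v,v')=(1+ib')(v',Pv)$. In the norm $N$ this system differs by $O(\rho)$ from the real system with right-hand side $(v',pv)$. Thus
\begin{equation}\label{eq:AF}
\frac d{d\xi}(\cA+i\cF)=|v'|^2+p|v|^2+O(\rho N^2).
\end{equation}
On a component of $I\setminus\cB$, the root $\sqrt p$ is imaginary, so by Lemma~\ref{lem:transfer} the real system has bounded transfer matrices. By \eqref{eq:rho} and Gronwall's inequality, $N(v)$ is comparable to a constant there, and $\cF$ changes by $O(\eps N^2)$.

Divide $\cB$ by points $s_0<\dots<s_n$, starting at its left end, into intervals with $\int\kappa=1$. The remaining piece, on which $\int\kappa<1$, behaves like $I\setminus\cB$. If $\cB$ is empty, take $n=0$ and $s_0=\xi_0$. We indicate values at $s_j$ by a subscript. On $[s_j,s_{j+1}]$ we have $N\simeq N_j$. Lemma~\ref{lem:transfer}(i) and \eqref{eq:plower} give $\max p\simeq\kappa^2$ on this interval, hence $\int p\gtrsim\kappa$. By the Poincar\'e inequality, $\int(|v'|^2+p|v|^2)\gtrsim N_j^2$. For small $\eps$, therefore,
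\begin{equation}\label{eq:step}
\cA_{j+1}-\cA_j\ge cN_j^2,\qquad|\cF_{j+1}-\cF_j|\les\eps N_j^2,
\end{equation}
with constants depending only on $K$. This has two consequences.

(a) If $\cA_i\ge0$, then $\cA_j\simeq N_j^2$ and $\cA_{j+1}\ge(1+c)\cA_j$ for all $j>i$.

(b) Suppose that $|\cF_0|\ge c_1N_0^2$. If $\eps$ is small enough, then for any prescribed number of steps $\cF_j$ keeps its sign and $N_j^2\ge2|\cF_j|\ge c_1N_0^2$. Hence $\cA_j\ge0$ after $\lceil1/(cc_1)\rceil$ steps, provided there are that many.

The same statements hold from right to left with $-\cA$ in place of $\cA$. By \eqref{eq:w}, statement (b) applies to $v_+$ from the right, and the number of steps $n_+$ depends only on $K$. Choose $a_0$ so small that for $a\le a_0$ we have $s_0=\xi_--K$, $\cA_0(v_-)\ge0$ and $n\ge n_++2$. This is possible by \eqref{eq:start}, and because $n\to\infty$ as $a\to0$, uniformly in $\ell$. For such $a$ put $n_-=0$. For $a>a_0$ and $\delta\ll a_0$, Section~\ref{sec:hor} gives $-\cF_0(v_-)\gtrsim N_0^2$, so (b) applies to $v_-$ with some number of steps $n_-$. Finally choose $D$, and then $\delta$, so that (b) holds for $n_-+n_++2$ steps.

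The first assertion now follows from (a). For the second, suppose first that $n\ge n_-+n_++2$. Then $\mp\cA(v_\pm)\gtrsim N_\pm^2$ at all $s_j$ with $n_-<j<n-n_+$. Otherwise $a>a_0$, and $\pm\cF(v_\pm)\gtrsim N_\pm^2$ at all $s_j$. In either case $\kappa|v_\pm|^2\simeq N_\pm^2$ at these points, and
\[
\frac{W(v_+,v_-)}{v_+v_-}=\frac{v_-'}{v_-}-\frac{v_+'}{v_+}
\]
has real or imaginary part of size $\gtrsim\kappa$. So $N_-N_+\les|W|$ there. Every other point of $I$ is joined to one of these points by a bounded transfer matrix.
\end{proof}

\subsection{The resolvent kernel at real points}
Let
\[
m(x)=\min(|\xi|,|\xi_\pm|),\qquad h(x)=|x|-m(x),
\]
where $\pm$ is the sign of $\xi$. Up to $O(1)$, we have $h=y+(\xi-\xi_+)_++(\xi_--\xi)_+$.

\begin{prop}\label{prop:G}
The function $G$ is analytic on $\cD$, and
\[
|G(\omega;x,x')|\les|U(x)-\omega^2|^{-1/4}\,|U(x')-\omega^2|^{-1/4}\,e^{|\eta|(h(x)+h(x'))}.
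\]
\end{prop}

\begin{proof}
Consider the vertical segment $\theta=\xi+is$, with $s$ between $0$ and $\beta$, for $\xi\ge\min(D,K)$ and $\nu\les ae^\xi$. On it $-P=\omega^2r^2-\nu^2(1+O(r^{-1}))$. Since $2(\Re\sqrt z)^2=|z|+\Re z$, the function $\Re\sqrt z$ is subadditive. Therefore
\[
\Re\sqrt{-P}\le|\Re(\omega r)|+O(\nu/|r|)\le ae^\xi\cos(\beta-s)+O(a).
\]
The integral in $s$ is at most $|\eta|e^\xi+O(1)$. By Lemma~\ref{lem:transfer}, transfer along any part of the segment costs a factor $\les e^{|\eta|e^\xi}$.

Let $\xi^*$ be the point of $I$ nearest to $\xi$. Combine the last bound with \eqref{eq:ray}, \eqref{eq:left1} and $\kappa_P\ge|P|^{1/2}$. If $\xi_+<3D$, the ray is reached from the end of the path by one more vertical segment, at bounded cost. For every solution $v$ we obtain
\begin{equation}\label{eq:real}
r^{1/2}|v(\xi)|\les|U-\omega^2|^{-1/4}e^{|\eta|h(x)}N(v)(\xi^*),
\end{equation}
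unless $a\le1$ and $\xi<\xi_--K$. For $v=v_-$ it holds in that case as well. For $\xi\le\xi'$, Proposition~\ref{prop:W} gives $N_-(\xi^*)N_+(\xi'^*)\les|W|$, and the claim follows.

The only remaining case is $a\le1$ and $\xi\le\xi'<\xi_--K$. Here we use \eqref{eq:left2}, together with
\[
\min(\xi_--\xi',a^{-1})\les(U(x')+a^2)^{-1/2}\quad\text{and}\quad U(x)\le U(x').\qedhere
\]
\end{proof}

\section{Low energies: reflection and the branch cut}

At $\omega=0$, \eqref{eq:zeta} reduces to $P_0=\nu^2-\zeta^2$, which gives Bessel's equation. Because $\ell$ is an integer, $w$ reduces to
\begin{equation}\label{eq:w0}
w_0=\sqrt{\pi/2}\;i^{\ell+1}H^{(1)}_\nu(\zeta)=\zeta^{-1/2}e^{i\zeta}\sum_{j=0}^\ell c_j(i\zeta)^{-j},\qquad c_j\in\R .
\end{equation}
By \eqref{eq:w}, the Cauchy data $(\nu^{1/2}w,\nu^{-1/2}w')$ at $\zeta_1=e^K\nu$ are bounded and analytic on the disc $|\omega|\le\frac14$. The Schwarz lemma gives
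\begin{equation}\label{eq:schwarz}
N(w_0)\simeq1,\qquad N(w-w_0)\les a\qquad\text{at }\zeta_1 .
\end{equation}

\subsection{The reflection coefficients}
Define $R_\pm=-W(f_\mp,\tilde f_\pm)/W(f_\mp,f_\pm)$, so that $f_\mp$ is a multiple of $\tilde f_\pm+R_\pm f_\pm$.

\begin{lemma}\label{lem:R}
On $\cD$ one has $|R_\pm|\les e^{-2\eta|\xi_\pm|}$. For real $\omega=a\le\delta$,
\[
R_-=-e^{2ia\xi_-}+O(a),\qquad R_+=(-1)^{\ell+1}\nu^{-2ia}+O(a^c).
\]
\end{lemma}

\begin{proof}
Evaluate the Wronskians at $\zeta=\zeta_1$ for $R_+$, and at $\xi_--K$ for $R_-$. Proposition~\ref{prop:W} shows that $|R_\pm|\les N(\tilde v_\pm)/N(v_\pm)$ at these points. This ratio is $\simeq e^{-2\eta|\xi_\pm|}$ by \eqref{eq:ray}, \eqref{eq:vplus} and Section~\ref{sec:hor}. For $a\le1$,
\[
R_-=-e^{2i\omega\xi_-}\,W(v_+,\hat v(-\omega))/W(v_+,\hat v(\omega)).
\]
The quotient is $1+O(a)$, because $\hat v$ is Lipschitz in $\omega$.

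For $R_+$ we compare $v_-$ with $J=J_\nu(\zeta)$ on $0\le\xi\le\xi_++K$. There $|P-P_0|\les\nu^2/r$ and $\kappa_{P_0}\simeq\kappa$. We claim that $N(J)\les1$. For $\zeta\ge\nu$ this follows from \eqref{eq:schwarz} and Lemma~\ref{lem:transfer}. For $\zeta\le\nu$, the quantity $\cA(J)$ is positive and increasing, hence bounded. By \eqref{eq:step} for $P_0$, its increments control $N(J)^2$.

Rescale $v_-$ so that $N_-(\xi_++K)=1$. Then $N_-(\xi)\les e^{-c\nu(\xi_+-C-\xi)_+}$ by Proposition~\ref{prop:W}. Since $W(v_-,J)'=(P_0-P)v_-J$, at $\zeta_1$ we have
\[
|W(v_-,J)|\les e^{-c\nu(\xi_+-C)}+\int_0^{\xi_++K}\frac{\nu^2}{r\kappa}\,e^{-c\nu(\xi_+-C-\xi)_+}\,d\xi\les a^{c'} .
\]
Here we used $\nu/r\simeq ae^{\xi_+-\xi}$ and $\kappa\gtrsim|\nu^2-\zeta^2|^{1/2}$. So the Cauchy data of $v_-$ at $\zeta_1$ are proportional to those of $J$, up to $O(a^{c'})$. Finally, $W(J,\bar w_0)/W(J,w_0)=(-1)^\ell$. The formula for $R_+$ now follows from \eqref{eq:vplus}, \eqref{eq:schwarz} and $(a/e)^{2ia}=1+O(a^{1/2})$.
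\end{proof}

\subsection{The jump across the cut}
\begin{prop}\label{prop:cut}
For $\ell\ge L$ and $0<\eta\le\delta/\Lambda(0)$,
\[
|\Im G(-i\eta;x,x')|\les_L\min(1,\eta r)^{L+1}\min(1,\eta r')^{L+1}e^{\eta(|x|+|x'|)} .
\]
\end{prop}

\begin{proof}
On the real axis $P>0$, and $v_-$ is real. Let $W=W(w,v_-)$. The real solution $\Im(w/W)$ has zero Wronskian with $v_-$, so it equals $c_*v_-$ for a constant $c_*$. Computing the flux of $w/W$ gives $|c_*|=|\cF(w)|/|W|^2$. Hence
\begin{equation}\label{eq:jump}
|\Im G|=|\cF(w)|\,\frac{|f_-(x)|}{|W|}\,\frac{|f_-(x')|}{|W|},
\end{equation}
where the flux is evaluated at any real $\theta$.

\emph{The flux.} We use the boundary of the eye-shaped domain from the theory of Bessel functions \cite[\S10.20(ii)]{DLMF}. It contains a $C^1$ arc in the fourth quadrant, from $z=1$ to $z=-0.66\ldots i$, on which $\Re\int_1^z\sqrt{1-s^2}\,ds/s=0$. Let $\mathcal C$ run along the ray from $\zeta_1$ to $\zeta=\nu$, and then along this arc with $\zeta=\nu z$. It lies in $0\le\Im\theta\le\frac\pi2$ and ends at a real $\theta$.

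On $\mathcal C$ the form $\sqrt{P_0}\,d\theta$ is imaginary, so the transfer matrices for $P_0$ are bounded. Moreover, $|P-P_0|\les\eta\nu$ there, and therefore
\[
\int_{\mathcal C}\frac{|P-P_0|}{\kappa_{P_0}}\,|d\theta|\les\eta\int\frac{|dz|}{|1-z^2|^{1/2}}\les\eta .
\]
By \eqref{eq:schwarz} and Gronwall's inequality, $N_{P_0}(w_0)\les1$ and $N_{P_0}(w-w_0)\les\eta$ at the endpoint. For real $\theta$ the number $i\zeta=\eta y$ is real, so $\cF(w_0)=0$ by \eqref{eq:w0}. Thus $|\cF(w)|\les\eta$.

\emph{The solution $f_-$.} Proposition~\ref{prop:W} and \eqref{eq:schwarz} give $N_-\les|W|$ on $I$. So \eqref{eq:real} yields
\begin{equation}\label{eq:crude}
|f_-(x)|\les\eta^{-1/2}e^{\eta|x|}|W| .
\end{equation}
We improve this for $y\le1/\eta$. By \eqref{eq:start} and $P>0$, the function $v_-$ is positive and nondecreasing for $\xi\ge\xi_--K$. Let $\mu=v_-'/v_-\ge0$ and $\nu_L=L+\frac12$. For $\xi\ge0$ we have $\mu'=P-\mu^2$ and $P\ge\nu_L^2-C_Le^{-\xi}$. Hence $g=(\nu_L-\mu)_+\le\nu_L$ satisfies $g'\le-\nu_Lg+C_Le^{-\xi}$, and $\int_0^\infty g\les_L1$. It follows that
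\[
v_-(\xi)\les_L(\eta y)^{\nu_L}\,v_-(\log(1/\eta)),\qquad1\le y\le1/\eta .
\]
For $\xi\le0$ we have $v_-(\xi)\les e^{\eta|x|}v_-(0)$, by monotonicity and \eqref{eq:left2}. Together with \eqref{eq:crude}, this gives
\[
|f_-(x)|\les_L\eta^{-1/2}\min(1,\eta r)^{L+1}e^{\eta|x|}|W|
\]
for all $x$. Insert both bounds into \eqref{eq:jump}.
\end{proof}

\section{Large energies}

For $x\le x'$ we define the direct wave, which is extended symmetrically, by
\[
G_0(\omega;x,x')=\frac i{2\omega}e^{i\Phi},\qquad\Phi=\int_x^{x'}\sqrt{\omega^2-U}\,dx .
\]
Let $C_1$ be a large constant.

\begin{lemma}\label{lem:high}
For $\omega\in\cD$ with $\lambda\ge C_1\nu$ one has $|G-G_0|\les\nu a^{-2}e^{|\eta|(|x|+|x'|)}$.
\end{lemma}

\begin{proof}
Here $\xi_\pm=0$ and $\Im\Psi_\pm=O(1)$. The condition \eqref{eq:LG} holds on all of $\xi\le K$, with $\mathcal E\les1/a$. So \eqref{eq:zone} holds for $f_-,\tilde f_-$ on $\xi\le K$ and for $f_+,\tilde f_+$ on $\xi\ge K$, with error $O(\nu/a)$. The corresponding formulas hold for the derivatives. Let $\Psi=\Psi_-+\Psi_+$, which does not depend on $x$. Matching at $\xi=K$ gives
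\[
f_\mp=e^{i\Psi}\tilde f_\pm+O(\nu/a)\tilde f_\pm+O(\nu/a)f_\pm
\]
with coefficients independent of $x$. Hence $f_\pm=e^{\pm i\omega x+i\Psi_\pm}+O(\frac\nu ae^{|\eta||x|})$ on the whole line, and $W=-2i\omega e^{i\Psi}(1+O(\nu/a))$.
\end{proof}

\begin{lemma}\label{lem:direct}
\textup{(i)} If $U\le a_1^2/4$ between $x$ and $x'$, then for all $t$ and $a_1\le a_2\le\infty$,
\[
\Big|\Re\int_{a_1}^{a_2}e^{-iat}G_0\,da\Big|\les1 .
\]
\textup{(ii)} Let $T=t-|x-x'|\ge1$ and $0<\eta_1\le\delta$. The integral of $e^{-i\omega t}G_0$ from $C_1\nu-i\eta_1$ to $+\infty$ within $\cD$ is $O(e^{-\eta_1T})$.
\end{lemma}

\begin{proof}
Let $B=|\int_x^{x'}U\,dx|\les\nu^2$. For (i), note that $\del_a^2\Phi\simeq-B/a^3$. By van der Corput's lemma, a subinterval of $[2^j,2^{j+1}]$ contributes $O((2^j/B)^{1/2})$. This is summable over $2^j\le B$. For $a\ge B$ we have $\Phi=a|x-x'|+O(B/a)$. The real part of the integrand is then $\sin(aT)/(2a)+O(B/a^2)$, which has bounded integrals.

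For (ii), we have $|\del_\omega\Phi-|x-x'||\le\frac12$ on $\Re\omega\ge C_1\nu$. Hence $|e^{-i\omega t}G_0|\le|\omega|^{-1}e^{-\eta(T-1/2)}$ for $\eta\ge0$. By Jordan's lemma we may integrate along the vertical half-line below the starting point.
\end{proof}

\section{The proof of Theorem~\ref{thm:kernel}}

We may assume $t>|x-x'|$. Put $\tau_0=t-|x|-|x'|$, and let $C_0$ be a large constant.

\subsection{Late times}
Let $\tau_0\ge-C_0$. By Proposition~\ref{prop:G}, for fixed $x,x',\ell$ the function $G$ is bounded near $0$ and is $O(1/a)$ at infinity in $\cD$. So we can deform \eqref{eq:inv} to
\[
\pi S_\ell=\int_0^{\delta/\Lambda(0)}e^{-\eta t}\Im G(-i\eta)\,d\eta+\Re\int_{\mathcal L}e^{-i\omega t}G\,d\omega ,
\]
where $\mathcal L$ is the Lipschitz curve $\eta=\delta/\Lambda(\lambda)$, $\lambda\ge0$. We have
\[
\min(1,\eta r)\les(1+\eta\tau)\frac r{r+\tau}.
\]
Hence, by Proposition~\ref{prop:cut}, the first term satisfies \eqref{eq:kernel}. The right-hand side of \eqref{eq:kernel} is $\gtrsim\tau^{-2L-3}$. So it suffices to show that the second term is $O(e^{-c\sqrt\tau})$.

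Consider first $\lambda\le C_1\nu$. On $\mathcal L$ we have $a\gtrsim\delta$, and therefore
\[
e^{-m(x)}\les(\sqrt U+a)/\nu,\qquad|U-\omega^2|\gtrsim|\sqrt U-\lambda|\,(\sqrt U+a).
\]
By Proposition~\ref{prop:G} and Cauchy--Schwarz, this part of the integral is bounded by a constant times
\[
\sup_{0\le s\le a_\ell}\int_0^{C_1\nu}|s-\lambda|^{-1/2}(s+a)^{-1/2}\Big(\frac{s+a}\nu\Big)^{2\eta}e^{-\eta\tau}\,d\lambda .
\]
For $\lambda\le a_\ell/2$ we have $\eta\simeq\delta$ and $s+a\ge|s-\lambda|$. The integrand is then $\les\nu^{-1}(|s-\lambda|/\nu)^{-1+c}e^{-c\tau}$, which contributes $O(e^{-c\tau})$. For $\lambda\ge a_\ell/2$ it is $\les(\nu|s-\lambda|)^{-1/2}e^{-\delta\tau/\Lambda}$. The set where $\Lambda\le2+\sqrt\tau$ contributes $O(e^{-c\sqrt\tau})$. Its complement is an interval of length $\les\nu e^{-\sqrt\tau}$, which contributes $O(e^{-\sqrt\tau/2})$.

For $\lambda\ge C_1\nu$ we have $\eta\simeq\delta$. If $\tau_0\ge1$, Lemmas~\ref{lem:high} and~\ref{lem:direct}(ii) give $O(e^{-c\tau})$. If $\tau_0\le1$, we return to the real axis along $\lambda=C_1\nu$, at cost $O(1)$. Lemmas~\ref{lem:high} and~\ref{lem:direct}(i) then give $O(1)$.

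\subsection{Early times}
Let $\tau_0<-C_0$. We must show that $|S_\ell|\les1$. Since $t>|x-x'|$, the points $x,x'$ have the same sign $\pm$, and we may assume $|x|\ge|x'|\ge C_0/2$. Put $a_1=C_2\sqrt{U(x')}$. Choose $C_2$, and then $C_0$, so large that $a_1\le a_\ell/4$ and that \eqref{eq:zone} applies to both points for $a\ge a_1$.

We split the integral \eqref{eq:inv}. The range $a\ge C_1\nu$ contributes $O(1)$, as above. By Proposition~\ref{prop:G} and scaling, the range $a\le a_1$ contributes at most a constant times
\[
\sup_{s\ge0}\int_0^{C_2}|s-a|^{-1/4}a^{-1/4}|1-a|^{-1/4}\,da\les1 .
\]
For $a_1\le a\le C_1\nu$, \eqref{eq:zone} and Lemma~\ref{lem:R} give
\[
G=\frac i{2\omega}f_\pm(x)\big(\tilde f_\pm(x')+R_\pm f_\pm(x')\big)=G_0+G_1+O(a_1/a^2),
\]
where
\[
G_1=\frac i{2\omega}R_\pm\,e^{i\omega(|x|+|x'|)+i\Psi},\qquad\Psi=\Psi_\pm(x)+\Psi_\pm(x').
\]
The error is integrable, and $G_0$ is covered by Lemma~\ref{lem:direct}(i). Since $|G_1|\les1/a$, it remains to treat $G_1$ on $[a_1,a_\ell/4]$. Let $B$ be the sum of the integrals of $U$ over the two half-lines defining $\Psi$. Then $|\Psi|\le B/a$, and $-2\omega^2\del_\omega\Psi/B$ is close to $1$.

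\emph{The range $B\le a\le\delta$.} By Lemma~\ref{lem:R},
\[
e^{-iat}G_1=\frac{i\epsilon}{2a}e^{iaT}+O(a^{c-1}+Ba^{-2}),
\]
with $\epsilon\in\{1,-1\}$ and a real $T$ independent of $a$. The real part has bounded integrals.

\emph{The ranges $a\ge\delta$ and $a\le\min(B,\delta)$.} On the side of the horizon $B\simeq U(x')$, so the second of these ranges does not meet $[a_1,\infty)$. Let $|\eta|\le\delta_1\min(1,\lambda)$ with $\delta_1\ll\delta$. These frequencies lie in $\cD$, since $\Lambda\simeq1$ for $\lambda\le a_\ell/4$. We have $2|\xi_\pm|=n\log(\nu/\lambda)+O(1)$, where $n=2$ for the sign $+$ and $n=4$ for the sign $-$. Also $\Im\Psi=\vartheta\eta B/\lambda^2$ with $\vartheta\in[\frac14,1]$. By Lemma~\ref{lem:R},
\[
|e^{-i\omega t}G_1|\les\lambda^{-1}e^{-\eta E},\qquad E=\tau_0+n\log(\nu/\lambda)+\vartheta B/\lambda^2 .
\]
Define $a_*>0$ by $\tau_0+n\log(\nu/a_*)+B/(2a_*^2)=0$. Then
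\begin{align*}
E&\ge2\log(a_*/\lambda)+B/(8\lambda^2)&&\text{for }\lambda\le a_*/2,\\
E&\le-2\log(\lambda/a_*)-B/(4a_*^2)&&\text{for }\lambda\ge2a_* .
\end{align*}
The interval $[a_*/2,2a_*]$ contributes $O(1)$. At most four intervals remain. We shift each of them to $\eta=\delta_1\min(1,\lambda)$ if $\lambda\le a_*/2$, and to $\eta=-\delta_1\min(1,\lambda)$ if $\lambda\ge2a_*$. The vertical segments contribute $O(1)$.

For $\lambda\ge\delta$ the integrand is now $\les\lambda^{-1}\min(\lambda/a_*,a_*/\lambda)^c$. For $\lambda\le\min(B,\delta)$ it is $\les\lambda^{-1}e^{-cB/\lambda}$ if $\lambda\le a_*/2$, and $\les\lambda^{-1}e^{-c\lambda/a_*}$ if $\lambda\ge2a_*$. Each of these has a bounded integral over its range. This completes the proof of Theorem~\ref{thm:kernel}. \qed

\section{The proof of Theorems~\ref{thm:main} and~\ref{thm:main2}}

By density we may take smooth, compactly supported data. Let $\cS(t,x,x')$ be the right-hand side of \eqref{eq:kernel}, multiplied by the indicator of $\{|x-x'|\le t+1\}$. Let $\Pi_\ell$ be the projection onto the harmonics of degree $\ell$, and let $\|\cdot\|$ be the norm of $L^2(S^2)$. We claim that
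\begin{equation}\label{eq:mode}
\|\Pi_\ell\psi(t,x)\|\les\int\cS(t,x,x')\big(\|\Pi_\ell\psi_1\|+\|\Pi_\ell\del_x\psi_0\|+\nu\|\Pi_\ell\psi_0\|\big)(x')\,dx' .
\end{equation}
For $\psi_0=0$ this is Theorem~\ref{thm:kernel}. For $\psi_1=0$, put $\varphi=\frac12\sum_\pm\Pi_\ell\psi_0(x\pm t)$. Let $\chi$ be a smooth cutoff which equals $1$ near $0$ and vanishes on $[1,\infty)$. Then $\Pi_\ell\psi-\chi(\nu t)\varphi$ has zero data and solves the Regge--Wheeler equation with source
\[
-\nu^2\ddot\chi(\nu t)\varphi-2\nu\dot\chi(\nu t)\del_t\varphi-V\chi(\nu t)\varphi .
\]
The source is supported in $t\le1/\nu$, and $V\les\nu^2$. The right-hand side of \eqref{eq:kernel} changes by a bounded factor under bounded shifts of $t$ and $x'$. So Duhamel's formula gives \eqref{eq:mode} for the difference. The term $\chi(\nu t)\varphi$ satisfies \eqref{eq:mode} because $W^{1,1}\subset L^\infty$ on unit intervals.

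\subsection{The $L^2$ estimate}
By \eqref{eq:mode} and orthogonality, it suffices to show that the operator with kernel $\la x\ra^{-\alpha}\cS\la x'\ra^{-\alpha}$ has norm $\les\la t\ra^{-\alpha}$ on $L^2(\R)$. On $|x|+|x'|\le t/2$ we have $\tau\simeq\la t\ra$. Since $r\les\la x\ra$ and $0\le\frac{\alpha-1}2\le L+1$,
\[
\cS\les\la t\ra^{-\alpha}(\la x\ra\la x'\ra)^{(\alpha-1)/2}
\]
there, and the Hilbert--Schmidt norm gives the bound. Otherwise we may assume $|x|\ge t/4$, by symmetry. With $u=t-|x|$, the kernel is then
\[
\les\la t\ra^{-\alpha}\la x'\ra^{-1}\big(\mathbf 1_{\{|u|\le2\la x'\ra\}}+\la u\ra^{-1}\big).
\]
The first term defines a bounded operator by Hardy's inequality, and the second is Hilbert--Schmidt. This proves \eqref{eq:L2}.

\begin{rem}\label{rem:eps}
In \eqref{eq:L2}, $\sn\psi_0$ may be replaced by $(1-\Delta_{S^2})^\eps\psi_0$ for any $\eps>0$. For $\ell\ge L'\gg1$, interpolate between $\|\cos(t\sqrt{H_\ell})f\|_2\le\|f\|_2$ and \eqref{eq:L2} with exponent $2L'+3$. With $\vartheta=\alpha/(2L'+3)$, the resulting norm of $f$ is
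\[
\nu^\vartheta\|\la x\ra^\alpha f\|_{H^\vartheta}\les\|\la x\ra^\alpha f\|_{H^1}+\nu^{\vartheta/(1-\vartheta)}\|\la x\ra^\alpha f\|_2 .
\]
For $\ell<L'$ there is nothing to prove.
\end{rem}

\subsection{The pointwise estimates}
We use Kolyada's embedding $W^{1,1}(\R^2)\subset B^{1/3}_{3/2,1}(\R^2)$, see \cite{Kol}. (By the coarea formula it reduces to indicators of sets $E$. For these,
\[
\|\mathbf 1_E(\cdot+h)-\mathbf 1_E\|_{3/2}\le\min(2|E|,|h|\operatorname{Per}E)^{2/3},
\]
and the isoperimetric inequality applies.) Since $B^{1/3}_{3/2,1}\subset B^0_{2,1}$, it follows that $W^{j+1,1}(S^2)\subset B^j_{2,1}(S^2)$. By Cauchy--Schwarz on dyadic blocks,
\[
\sum_\ell\nu^{j-1/2}\|\Pi_\ell g\|\les\|g\|_{B^j_{2,1}}\les\|g\|_{W^{j+1,1}},\qquad j=1,2 .
\]
As $\|\Pi_\ell g\|_\infty\les\nu^{1/2}\|\Pi_\ell g\|$, summing \eqref{eq:mode} yields
\[
\sup_{S^2}|\psi(t,x,\cdot)|\les\int\cS(t,x,x')\,\|\sn^{\le2}\del\psi[0](x')\|_{L^1(S^2)}\,dx' .
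\]
By distinguishing whether or not $|x|+|x'|\le t/2$, we get $\cS\les(\la x\ra\la x'\ra/\la t\ra)^\alpha$ for $0\le\alpha\le2L+3$. This proves \eqref{eq:Linf}. Finally,
\[
\cS\les\la u\ra^{-L-2}\Big(\frac r{r+\la u\ra}\Big)^{L+1}\la x'\ra^{2L+3}.
\]
Indeed, if $|u|\le2\la x'\ra$, the right-hand side is $\gtrsim1$. If $u<-2\la x'\ra$, then $\cS=0$. If $u>2\la x'\ra$, then $\tau\simeq u$. This proves \eqref{eq:huy}, and with it Theorems~\ref{thm:main} and~\ref{thm:main2}. \qed

\subsection{The proof of Proposition~\ref{prop:sharp}}
Inside the light cone, Duhamel's formula around the free kernel $\frac12$ and the bound $|S_\ell|\les1$ give
\begin{equation}\label{eq:half}
|S_\ell(t,x,x')-\tfrac12|\les(t-|x-x'|)\int_{|s-x|+|s-x'|\le t}V(s)\,ds .
\end{equation}
Let $Y_\ell$ be a normalized harmonic of degree $\ell$.

(i) Take $\psi_1=\mathbf 1_{[x_0,x_0+\eps]}Y_L$ with a small fixed $\eps$. By \eqref{eq:half}, $|\psi(t)|\gtrsim|Y_L|$ on $[x_0+t-\eps,x_0+t]$, uniformly in $x_0$ and $t\ge1$. The choices $x_0=0$ and $x_0=-t$ show that the left and the right weight, respectively, must have order at least $\alpha$. Next take $\psi_1=\mathbf 1_{[-4t,-3t]}Y_L$ with $t$ large. Then $|\psi(t)|\gtrsim t|Y_L|$ on the same interval, and \eqref{eq:L2} forces $\alpha\ge1$.

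(ii) For $\psi_1=\eps^{-1}\mathbf 1_{[0,\eps]}(x)\,g$, \eqref{eq:half} shows that $\psi(t,t,\cdot)\to\frac12g$ uniformly as $\eps\to0$.

(iii) Take $\psi_1=\mathbf 1_{[0,1]}(x+3\log\ell)Y_\ell$ and $t=1$. In the relevant region $V\les1/\ell$, so $\|\psi(1)\|_{L^2}\simeq\|\psi_1\|_{L^2}$. The weights contribute only a power of $\log\ell$. \qed

\section{A uniform transfer estimate}\label{sec:transfer}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $\Omega$ be the $\frac54$-neighborhood of the segment or curve. It has bounded diameter and lies in $|\Im\theta|\le\frac\pi2+\frac54<\pi$. Factoring $q$ shows that on $\Omega$
\[
Q=c\,e^{g(\theta)}\prod_{j=1}^n(\theta-z_j),\qquad n\le4,
\]
where $g$ and its derivatives are $O(1)$. Part (i) follows from Cauchy's inequalities and the equivalence of norms on polynomials of degree at most four.

For (ii), we may assume $\sup_\Omega|Q|\ge1$, since otherwise Gronwall's inequality suffices. To each zero $z_j$ within distance $\frac14$ of $\mathcal C$, attach the disc $D_j$ about $z_j$ of radius $\rho_j=1/\kappa_Q(z_j)$. On $D_j$ we have $|Q|\le\rho_j^{-2}$, and $\kappa_Q\simeq\rho_j^{-1}$ on $\mathcal C\cap D_j$. So transfer between any two points of $\mathcal C\cap D_j$, along the segment joining them, is bounded. We skip from the first entry of $\mathcal C$ into a disc to its last exit from that disc, and repeat. At most five subarcs remain, all lying outside the discs.

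On these subarcs let $d=\min(\frac14,\min_j|\theta-z_j|)$, so that $|Q^{(i)}|\les|Q|d^{-i}$. If $d=\frac14$, then $|Q(\theta)|\simeq\sup_\Omega|Q|\ge1$. If $d=|\theta-z_j|<\frac14$, then $\rho_j\le d<1$ and
\[
|Q(\theta)|\simeq\max_{|s-z_j|\le d}|Q(s)|\ge\max_{D_j}|Q|=\rho_j^{-2}.
\]
In both cases $|Q|^{1/2}d\gtrsim1$, and hence $\kappa_Q\simeq|Q|^{1/2}$. Furthermore,
\[
\cV:=|Q^{-1/4}(Q^{-1/4})''|\les|Q|^{-1/2}d^{-2}\les1+\sum_j\rho_j|\theta-z_j|^{-2}.
\]
By the hypothesis on $\mathcal C$, the integral of $\cV$ over the subarcs is $O(1)$. The functions
\[
\alpha_\pm=Q^{-1/4}\Big(v'+\frac{Q'}{4Q}v\Big)\pm Q^{1/4}v
\]
satisfy $|\alpha_+|+|\alpha_-|\simeq N_Q(v)$ and $\alpha_\pm'=\pm\sqrt Q\,\alpha_\pm+O(\cV)(|\alpha_+|+|\alpha_-|)$. Gronwall's inequality completes the proof.
\end{proof}

\end{document}
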